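\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem*{prob}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RM}{R^{\times}}
\newcommand{\SM}{S^{\times}}
\newcommand{\CR}{\mathcal{R}}

\begin{document}

\title{On the models of the theory of $T_n(R)$:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an integral domain of characteristic zero and let $n\geq 3$. We give a short proof that every group elementarily equivalent to the triangular group $T_n(R)$ is an abelian deformation of $T_n(S)$ for some ring $S\equiv R$. The original statement, due to Miasnikov and Sohrabi, needs one correction: the center of the deformation is elementarily equivalent to $\SM$, but need not be isomorphic to it. Without the correction the statement is true exactly when $\RM$ is finite. Our proof uses two commutator computations and a basis of a vector space over $\mathbb{F}_2$. It applies to every domain with a unit other than $1$, and the condition it produces is also sufficient.
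\end{abstract}

\section{Motivation}

A group with the same first-order theory as a matrix group does not come with a ring of coefficients or with matrix entries. To describe it one has to recover both from the group operation. A natural solvable test case is the following.

\begin{prob}
For an integral domain $R$ and $n\geq 3$, find all models of the complete theory of the group $T_n(R)$ of invertible upper triangular matrices.
\end{prob}

Mal'cev~\cite{Mal} recovered a ring from commutators in its Heisenberg group, and Belegradek~\cite{Bel} described the models of the theory of the unitriangular group $UT_n(R)$. Building on this, Miasnikov and Sohrabi~\cite{MS16} took up the problem for domains of characteristic zero. According to their main theorem, each model arises from some $T_n(S)$, $S\equiv R$, by twisting the multiplication of diagonal matrices. They returned to rings of algebraic integers in~\cite{MS20} and to fields in~\cite{MS24}.

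The main theorem of~\cite{MS16} is false as printed whenever $\RM$ is infinite. The center of $T_n(R)$ is a direct factor, so it can be replaced by an arbitrarily large elementarily equivalent group while the ring stays fixed. The deformations must therefore be allowed to have a center which is only elementarily equivalent to $\SM$. This formulation is not ours. Miasnikov and Sohrabi use it in~\cite[Theorem~A3]{MS24}, for infinite fields of characteristic different from $2$, and that is the closest earlier result. Here we prove it for all the rings of~\cite{MS16}, and we obtain the printed conclusion in every case in which it holds.

The argument of~\cite{MS16} rebuilds a model $H$ subgroup by subgroup. It defines the derived subgroup, applies Belegradek's theorem, removes the cocycles which that theorem introduces, and analyzes the diagonal factors one at a time. In~\cite{MS24} the quotient $H/Z(H)$ is identified first, through a regular bi-interpretation with the field, and we borrow this order of work. Our proof is simpler for three reasons.
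\begin{enumerate}
\item The ring is interpreted without parameters, as a ring of maps of the corner subgroup. So there is no need to describe admissible tuples of parameters, or to compare the rings they give.
\item One commutator identity displays all entries of a matrix, up to a common scalar. So we neither factor matrices into transvections nor define the torus or the other one-parameter subgroups.
\item The passage from $H/Z(H)$ to $H$ needs only that the center is pure in the abelianization. This also handles rings such as $\Z$, over which $UT_n$ is larger than the derived subgroup.
\end{enumerate}
The proof of the main theorem quotes nothing beyond textbook facts on triangular matrices and interpretations.

Several ingredients have precedents. The first item combines Mal'cev's commutator with the idea of treating scalars as definable endomorphisms, which is that of Myasnikov's work on bilinear maps~\cite{Mya}. For another parameter-free interpretation, of a field in its Heisenberg group, see~\cite{Alv}. Isolating matrix entries by commutators is an old device in linear groups, and definable coordinates underlie bi-interpretability results such as~\cite{ST}. Iterated commutators are used in~\cite{MS16} to compute the Fitting subgroup, and the fact that unitriangular matrices have their squares in the derived subgroup is used there too. Our proof of the converse follows the ultrapower argument of~\cite[Section~7]{MS16}.

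Section~\ref{prelim:sec} fixes notation and gives the precise statements.

\section{Preliminaries and statements of the main results}\label{prelim:sec}

\subsection{Preliminaries}

\subsubsection{Groups and matrices}

Throughout, $n\geq 3$ and $R$ is a commutative integral domain whose unit group $\RM$ is nontrivial. Every domain of characteristic zero qualifies, since $-1\neq 1$. We write $Z(G)$ for the center of $G$, $G'$ for its derived subgroup, and $[x,y]=x^{-1}y^{-1}xy$.

Let $I$ be the identity matrix and $e_{ij}$ the matrix units. Put $t_{ij}(\alpha)=I+\alpha e_{ij}$ for $i<j$, and let $d_i(\alpha)$ be the diagonal matrix with the unit $\alpha$ in place $i$ and $1$ elsewhere. The transvections $t_{ij}(\alpha)$ generate $UT_n(R)$. This group contains $T_n(R)'$ and is nilpotent of class $n-1$. Its center is the \emph{corner subgroup}
\[C=\{t(\alpha):\alpha\in R\},\qquad t(\alpha)=t_{1n}(\alpha).\]
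A matrix in $T_n(R)$ commuting with all transvections is a scalar multiple of some $t(\alpha)$. If it also commutes with $d_1(u)$ for a unit $u\neq 1$, then $\alpha=0$. Thus $Z(T_n(R))$ consists of the scalar matrices.

Let $P_n(R)=\{g\in T_n(R):g_{nn}=1\}$, and let $B_n(R)\cong(\RM)^{n-1}$ be its subgroup of diagonal matrices. Then
\begin{equation}\label{product:eq}
T_n(R)\cong \RM\times P_n(R),\qquad P_n(R)=B_n(R)\ltimes UT_n(R).
\end{equation}
The projection $\pi:T_n(R)\to P_n(R)$, $\pi(g)=g_{nn}^{-1}g$, has kernel $Z(T_n(R))$, and $P_n(R)$ has trivial center.

\subsubsection{Extensions and abelian deformations}\label{ext:sec}

Abelian groups are written multiplicatively. A subgroup $A$ of an abelian group $E$ is \emph{pure} if, for each $k\geq 1$, every element of $A$ with a $k$th root in $E$ has one in $A$. Equivalently, every element of finite order in $E/A$ has a preimage of the same order.

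For abelian groups $B$ and $A$, the set $S^2(B,A)$ of \emph{symmetric 2-cocycles} consists of the maps $f:B\times B\to A$ with
\[f(1,x)=1,\qquad f(x,y)=f(y,x),\qquad f(x,y)f(xy,z)=f(y,z)f(x,yz).\]
Given a ring $S$, an abelian group $A$ and $f_1,\ldots,f_{n-1}\in S^2(\SM,A)$, let $E(\bar f)$ be the set $(\SM)^{n-1}\times A$ with the product
\[(\bar\alpha,a)(\bar\beta,b)=\Bigl(\bar\alpha\bar\beta,\ ab\prod_{i=1}^{n-1} f_i(\alpha_i,\beta_i)\Bigr).\]
This is an abelian group mapping onto $B_n(S)$ with kernel $A$. It acts on $UT_n(S)$ through conjugation by $B_n(S)$, and the corresponding \emph{abelian deformation} is
\[T_n(S,\bar f,A)=E(\bar f)\ltimes UT_n(S).\]
The groups $T_n(S,\bar f)$ of~\cite{MS16} are the groups $T_n(S,\bar f,\SM)$.

Every exact sequence $1\to A\to E\to B_n(S)\to 1$ with $E$ abelian has this form. Indeed, choose preimages $\delta_i(\alpha)\in E$ of the $d_i(\alpha)$, $i<n$, with $\delta_i(1)=1$, and put $f_i(\alpha,\beta)=\delta_i(\alpha)\delta_i(\beta)\delta_i(\alpha\beta)^{-1}$. Then $(\bar\alpha,a)\mapsto a\prod_i\delta_i(\alpha_i)$ is an isomorphism $E(\bar f)\to E$ which fixes $A$ and respects the maps to $B_n(S)$.

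\subsubsection{Interpretations}

We use the usual notion of interpretation~\cite{Hod}. Suppose that formulas without parameters interpret a ring $R$ in a group $G$. Each sentence about $R$ then translates into a sentence about $G$. Consequently, in any $H\equiv G$ the same formulas interpret a ring elementarily equivalent to $R$.

\subsection{Statements of the main results}

For $R$ of characteristic zero, Theorem~2.1 of~\cite{MS16} asserts that every $H\equiv T_n(R)$ satisfies
\begin{equation}\tag{$*$}\label{printed:eq}
H\cong T_n(S,\bar f,\SM)\quad\text{for some } S\equiv R \text{ and } f_i\in S^2(\SM,\SM).
\end{equation}
The correct general statement is the following.

\begin{thm}\label{main:thm}
Let $R$ be an integral domain with $\RM\neq\{1\}$, let $n\geq 3$, and let $H\equiv T_n(R)$. Then
\[H\cong T_n(S,\bar f,A)\]
for a ring $S\equiv R$, an abelian group $A\equiv\SM$ and cocycles $f_1,\ldots,f_{n-1}\in S^2(\SM,A)$ such that $A$ is pure in $E(\bar f)$.
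\end{thm}

No further restriction can be placed on $H$.

\begin{thm}\label{converse:thm}
If $S\equiv R$, $A\equiv\SM$ and $A$ is pure in $E(\bar f)$, then $T_n(S,\bar f,A)\equiv T_n(R)$.
\end{thm}

The last result determines how much of the printed statement is true.

\begin{thm}\label{printed:thm}
Let $R$ and $n$ be as in Theorem~\ref{main:thm}.
\begin{enumerate}
\item A group $H\equiv T_n(R)$ determines the ring $S$ and the group $A$ of Theorem~\ref{main:thm} up to isomorphism. It satisfies~\eqref{printed:eq} if and only if $A\cong\SM$.
\item If $\RM$ is finite, then every $H\equiv T_n(R)$ satisfies~\eqref{printed:eq}, and in fact $H\cong T_n(S)$.
\item If $\RM$ is infinite, then some $H\equiv T_n(R)$ does not satisfy~\eqref{printed:eq}.
\end{enumerate}
\end{thm}

Section~\ref{comm:sec} contains the matrix computations, and Section~\ref{main:sec} deduces Theorem~\ref{main:thm} from them. Theorems~\ref{converse:thm} and~\ref{printed:thm} are proved in Sections~\ref{converse:sec} and~\ref{printed:sec}.

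\section{The ring and the matrix entries in terms of commutators}\label{comm:sec}

Write $U=UT_n(R)$. The equation $[x,y]=t(\alpha)$ means $xy=yx(I+\alpha e_{1n})$, and $ge_{1n}=g_{11}e_{1n}$ for triangular $g$. Hence, for $x,y\in T_n(R)$,
\begin{equation}\label{comm:eq}
[x,y]=t(\alpha)\iff xy-yx=x_{11}y_{11}\,\alpha\, e_{1n}.
\end{equation}

In the first two lemmas $G$ is any group with $U\leq G\leq T_n(R)$, and $F$ is the set of matrices in $G$ with constant diagonal. The formulas obtained depend only on $n$.

\begin{lemma}\label{def:lem}
The sets $F$ and $C$ are definable in $G$ without parameters.
\end{lemma}

\begin{proof}
We claim that $g\in F$ if and only if $[h,g,\ldots,g]=I$ for all $h\in G$, where the commutator is left-normed and $g$ occurs $n$ times. An element $g\in F$ is a scalar multiple of an element of $U$. Since $[h,g]\in U$ and $U$ has class $n-1$, it satisfies the condition. Conversely, for $h\in U$ and $g\in G$,
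\[[h,g]_{i,i+1}=(g_{ii}^{-1}g_{i+1,i+1}-1)\,h_{i,i+1}.\]
So the condition for $h=t_{i,i+1}(1)$ gives $(g_{ii}^{-1}g_{i+1,i+1}-1)^n=0$, and thus $g_{ii}=g_{i+1,i+1}$.

Next, $C$ is the set of commutators of $G$ which centralize $F$. Such a commutator lies in $Z(U)=C$, and each $t(\alpha)=[t_{12}(1),t_{2n}(\alpha)]$ is such a commutator.
\end{proof}

For $\rho\in R$ define $m_\rho:C\to C$ by $m_\rho(t(\alpha))=t(\rho\alpha)$. For $a,x\in F$ put
\[\Gamma(a,x)=\{([a,y],[x,y]):y\in F\}\cap(C\times C).\]

\begin{lemma}\label{ring:lem}
The maps $C\to C$ whose graphs have the form $\Gamma(a,x)$ are exactly the $m_\rho$, $\rho\in R$.
\end{lemma}

\begin{proof}
Scalar factors do not affect commutators, so we may take $a,x,y\in U$. By~\eqref{comm:eq}, the pair $(t(\alpha),t(\beta))$ lies in $\Gamma(a,x)$ if and only if
\[ay-ya=\alpha e_{1n}\quad\text{and}\quad xy-yx=\beta e_{1n}\qquad\text{for some } y\in U.\]
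For $\gamma\in R$, replacing $y$ by $I+\gamma(y-I)\in U$ multiplies both left-hand sides by $\gamma$. So if $\Gamma(a,x)$ is the graph of a map sending $t(1)$ to $t(\rho)$, that map is $m_\rho$.

Conversely, let $a=t_{12}(1)$ and $x=t_{12}(\rho)$. Then $xy-yx=\rho(ay-ya)$ for all $y$, which forces $\beta=\rho\alpha$. Every $\alpha$ occurs, with $y=t_{2n}(\alpha)$. Thus $\Gamma(a,x)$ is the graph of $m_\rho$.
\end{proof}

Take the pairs $(a,x)\in F^2$ for which $\Gamma(a,x)$ is the graph of a map $C\to C$, and identify pairs giving the same map. Let addition be the pointwise product of maps, and let multiplication be composition. By Lemma~\ref{def:lem} all of this is definable without parameters. We call the resulting structure $\CR(G)$. By Lemma~\ref{ring:lem}, $\rho\mapsto m_\rho$ is a ring isomorphism
\begin{equation}\label{ring:eq}
R\cong\CR(G).
\end{equation}

\begin{lemma}\label{entries:lem}
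There are $a_1,\ldots,a_n,b_1,\ldots,b_n\in T_n(R)$, with $[a_i,b_i]\in C$, such that for all $g\in T_n(R)$ and $1\leq i,j\leq n$ the entry $\pi(g)_{ij}$ is the unique $\rho\in R$ satisfying
\[m_\rho([a_i,b_i])=[a_i,\,gb_jg^{-1}].\]
\end{lemma}

\begin{proof}
Choose a unit $u\neq 1$, put $c=u-1$, and let
\[a_i=I+ce_{1i},\qquad b_j=I+ce_{jn}.\]
These matrices are triangular with diagonal entries $1$ or $u$, so they lie in $T_n(R)$. Let $p=\pi(g)$ and $y=gb_jg^{-1}$. Since $e_{jn}g^{-1}=g_{nn}^{-1}e_{jn}$, we have $y=I+c\,p\,e_{jn}$. Therefore $y_{11}=1$ and
\[a_iy-ya_i=c^2(e_{1i}\,p\,e_{jn}-p\,e_{jn}e_{1i})=c^2p_{ij}\,e_{1n}.\]
By~\eqref{comm:eq}, $[a_i,y]=t(c_ip_{ij})$, where $c_i=c^2(a_i)_{11}^{-1}\neq 0$. The case $g=I$, $j=i$ reads $[a_i,b_i]=t(c_i)$. As $R$ is a domain, $\rho c_i=c_ip_{ij}$ holds exactly when $\rho=p_{ij}$.
\end{proof}

\section{Proof of Theorem~\ref{main:thm}}\label{main:sec}

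Let $G=T_n(R)$ and $H\equiv G$. Put $S=\CR(H)$ and $A=Z(H)$. No parameters are involved in these definitions, so $S\equiv R$ by~\eqref{ring:eq}, and $A\equiv Z(G)\cong\RM\equiv\SM$. We transfer two more facts from $G$ to $H$.

\begin{lemma}\label{quotient:lem}
There is a surjective homomorphism $\theta:H\to P_n(S)$ with kernel $A$.
\end{lemma}

\begin{proof}
Consider the following statement about a group, in which $C$ and $\CR$ stand for their defining formulas.
\begin{quote}
There exist $a_1,\ldots,a_n,b_1,\ldots,b_n$, with $[a_i,b_i]\in C$, such that for every $g$ and all $i,j$ exactly one $r_{ij}(g)\in\CR$ sends $[a_i,b_i]$ to $[a_i,gb_jg^{-1}]$, and the map $g\mapsto(r_{ij}(g))$ is a homomorphism onto $P_n(\CR)$ whose kernel is the center.
\end{quote}
A matrix over $\CR$ is an $n^2$-tuple, and membership and multiplication in $P_n(\CR)$ are given by ring formulas. So the statement is a first-order sentence of the language of groups. It holds in $G$ by Lemma~\ref{entries:lem}, the homomorphism being $\pi$. Hence it holds in $H$.
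\end{proof}

\begin{lemma}\label{pure:lem}
Let $z\in A$, $h\in H$ and $k\geq 0$. If $z\in h^kH'$, then $z=v^k$ for some $v\in A$. In particular, taking $k=0$, we have $A\cap H'=1$.
\end{lemma}

\begin{proof}
For fixed $k$ and $l$, a first-order sentence says that each central element of the form $h^k[x_1,y_1]\cdots[x_l,y_l]$ is the $k$th power of a central element. It holds in $G$: such an element is a scalar matrix with $(n,n)$ entry $h_{nn}^k$, so it equals $(h_{nn}I)^k$. All these sentences therefore hold in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Let $E=\theta^{-1}(B_n(S))$ and $M=\theta^{-1}(UT_n(S))$. Since $E/A$ is abelian, $E'\leq A\cap H'=1$. Thus $E$ is an abelian extension of $A$ by $B_n(S)$, and $A$ is pure in $E$ by Lemma~\ref{pure:lem}.

We now lift $UT_n(S)$ to a normal subgroup of $H$. The group $M$ contains $AH'$, and
\[M/AH'\cong UT_n(S)/P_n(S)'.\]
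This abelian group is generated by the images of the $t_{ij}(\alpha)$. Each image is its own inverse, because $d_i(-1)\in P_n(S)$ conjugates $t_{ij}(\alpha)$ to $t_{ij}(-\alpha)$. So $M/AH'$ is a vector space over $\mathbb{F}_2$. Choose elements $x_\lambda\in M$ representing a basis. For each $\lambda$ the coset $x_\lambda^2H'$ contains an element of $A$, which by Lemma~\ref{pure:lem} equals $v_\lambda^2$ for some $v_\lambda\in A$. Replacing $x_\lambda$ by $x_\lambda v_\lambda^{-1}$, we may assume that $x_\lambda^2\in H'$.

Let $N$ be generated by $H'$ and the $x_\lambda$. It is normal in $H$ because it contains $H'$, and $M=AN$. Every element of $N$ has the form $x_{\lambda_1}\cdots x_{\lambda_s}w$ with distinct $\lambda_i$ and $w\in H'$. If this element lies in $A$, then $s=0$ by linear independence, and then $w\in A\cap H'=1$. So $A\cap N=1$, and $\theta$ maps $N$ isomorphically onto $UT_n(S)$.

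Since $P_n(S)=B_n(S)\ltimes UT_n(S)$, we get $H=EN$ and $E\cap N\leq A\cap N=1$. For $e\in E$ and $x\in N$ we have $\theta(e^{-1}xe)=\theta(e)^{-1}\theta(x)\theta(e)$. Hence $H\cong E\ltimes UT_n(S)$, with $E$ acting through conjugation by $B_n(S)$. Writing $E$ as $E(\bar f)$, as in Section~\ref{ext:sec}, we conclude that $H\cong T_n(S,\bar f,A)$.
\end{proof}

\section{Sufficiency of the purity condition}\label{converse:sec}

From here on we use three classical results.
\begin{enumerate}
\item[(a)] If $G_1\equiv H_1$ and $G_2\equiv H_2$, then $G_1\times G_2\equiv H_1\times H_2$~\cite{FV}.
\item[(b)] An ultrapower of a group over a nonprincipal ultrafilter on $\mathbb{N}$ is $\aleph_1$-saturated~\cite[Theorem~6.1.1]{CK}.
\item[(c)] An $\aleph_1$-saturated abelian group is a direct factor of every abelian group in which it is pure~\cite{EF}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{converse:thm}]
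Let $E=E(\bar f)$ and $H=E\ltimes UT_n(S)$. Denote by a star the ultrapower over a fixed nonprincipal ultrafilter on $\mathbb{N}$. Then $H^*\cong E^*\ltimes UT_n(S^*)$, where $E^*$ acts through $E^*/A^*\cong B_n(S^*)$. By \L o\'s's theorem $A^*$ is pure in $E^*$, so it is a direct factor by (b) and (c). A complement maps isomorphically onto $B_n(S^*)$, whence $H^*\cong A^*\times P_n(S^*)$. Now $A^*\equiv\RM$, and $P_n(S^*)\equiv P_n(R)$ because $S^*\equiv R$. By (a) and~\eqref{product:eq}, $H\equiv H^*\equiv T_n(R)$.
\end{proof}

\begin{rem}
Suppose that the torsion subgroup $T$ of $\SM$ is finite, and hence cyclic. Then $A$ is pure in $E(\bar f)$ exactly when the extension splits over each of the subgroups $d_i(T)$, $i<n$. This is the CoT condition of~\cite{MS16}. Purity thus extends that condition to arbitrary torsion.
\end{rem}

\section{When is the center a copy of $\SM$?}\label{printed:sec}

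\begin{proof}[Proof of Theorem~\ref{printed:thm}]
(1) Suppose $H\cong T_n(S,\bar f,A)$ with $S\equiv R$. Then $S$ is a domain with a nontrivial unit. The subgroup $A$ is central and the quotient $P_n(S)$ has trivial center. So $A\cong Z(H)$, and $S\cong\CR(H/Z(H))$ by~\eqref{ring:eq} applied to $P_n(S)$. This proves uniqueness, and shows that~\eqref{printed:eq} forces $A\cong\SM$. Conversely, an isomorphism $A\to\SM$ carries the $f_i$ to cocycles as required in~\eqref{printed:eq}.

(2) The groups $A$ and $\SM$ are elementarily equivalent to the finite group $\RM$, so both are isomorphic to it. Further, $B_n(S)$ is a direct product of finitely many finite cyclic groups. By purity their generators lift to elements of $E(\bar f)$ of the same orders. So the extension splits, and $H\cong\SM\times P_n(S)\cong T_n(S)$.

(3) By the L\"owenheim--Skolem theorem there is a group $A\equiv\RM$ with $|A|>|R|$. Let $H=A\times P_n(R)$. Then $H\equiv T_n(R)$ by (a) and~\eqref{product:eq}, and
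\[|H'|\leq|R|<|H|.\]
On the other hand, any $S\equiv R$ is infinite, so each group $K=T_n(S,\bar f,\SM)$ has cardinality $|S|$. Its derived subgroup contains $t_{1n}(\alpha)$ for all $\alpha\in S$, so $|K'|=|K|$. Hence $H\not\cong K$.
\end{proof}

\begin{rem}
Countable counterexamples exist as well. The additive groups $\Z$ and $\Z\oplus\Q$ are elementarily equivalent~\cite{Szm}, and $\Q^\times$ has an infinite cyclic direct factor. So $H=(\Q,+)\times T_n(\Q)$ is elementarily equivalent to $T_n(\Q)$ by (a). Here $S\cong\Q$, while $A\cong(\Q,+)\times\Q^\times$ has a nontrivial divisible subgroup and $\Q^\times$ does not. By part (1), $H$ fails~\eqref{printed:eq}.
\end{rem}

\begin{rem}
The step of~\cite{MS16} which leads to~\eqref{printed:eq} is Lemma~6.9(c), where $Z(G)$ is claimed to be definably isomorphic to $\RM$. The formula given there writes a central element as a product of diagonal matrices and prescribes how these act by conjugation. That determines the factors only modulo $Z(G)$, so the formula does not distinguish one central element from another.
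\end{rem}

\end{document}
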